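\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notations}[section]
\newtheorem{example}{Example}[section]

\newcommand{\Des}{\mathrm{Des}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\eps}{\varepsilon}

\title{Fundamental positivity for the chromatic symmetric functions of hypertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Taylor conjectured that the chromatic symmetric function of a hypertree has nonnegative coefficients in the basis of fundamental quasisymmetric functions, and proved this when all the edges have prime cardinality. We prove the conjecture, and describe the coefficients by a descent statistic. The proof applies to a larger family, which contains all graphs, all their expansions into hypergraphs with even edges, and all hypergraphs with at most one edge of cardinality $\geq 3$ on each cycle.

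With the help of characters of the double bialgebra of hypergraphs, we then obtain two converse statements, which characterize hereditary forms of positivity by conditions on cycles. We finally determine exactly which weights can be given to the monochromatic edges, according to their cardinalities, without losing positivity on hyperforests.
\end{abstract}

\noindent\textbf{\textit{Keywords.}} Hypertree; chromatic symmetric function; fundamental basis; double bialgebra.

\noindent\textbf{\textit{AMS classification.}} 05E05 05C15 05C65 16T30

\tableofcontents

\section*{Introduction}

A colouring of a hypergraph $G$ is proper if it is constant on no edge. The generating series $\Phi(G)$ of the proper colourings is Stanley's chromatic symmetric function \cite{Stanley95,Stanley98}. When $G$ is a graph, sorting the colourings according to the acyclic orientations they induce shows that $\Phi(G)$ is $F$-positive: its coefficients in Gessel's fundamental basis \cite{Gessel} are nonnegative. They count permutations according to a notion of descents \cite{Chow,Stanley95}. For hypergraphs, positivity can fail. If $G$ has four vertices and the two edges $\{1,2,3\}$ and $\{2,3,4\}$, then, indexing by subsets of $\{1,2,3\}$,
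\[\Phi(G)=2F_1+6F_2+2F_3+4F_{12}+8F_{13}+4F_{23}-2F_{123}.\]

Taylor \cite{Taylor} conjectured that $\Phi(G)$ is $F$-positive for any hypertree $G$. He proved this when the cardinalities of the edges are prime, by a cyclic version of standardization. He also observed that the general case would follow from a suitable partition of the nonconstant colourings of a single edge, that is, of the Coxeter complex of type $A$ deprived of its empty face; see \cite{BreuerKlivans} for the link between such partitions and $F$-positivity. Pawlowski \cite{Pawlowski} later obtained Schur positivity, which implies $F$-positivity, for the hyperforests with a bipartite line graph. Schur positivity cannot hold for all hypertrees, as it fails for the star with three edges. To our knowledge, the conjecture has remained open. We prove it here.\\

Sections 1, 3 and 4 use the framework of Foissy's paper \cite{Foissy}. There, hypergraphs are given two cointeracting coproducts, the colouring invariants are the morphisms compatible with both, and further information is extracted from them by means of characters. One of these characters is the value at $-1$ of the chromatic polynomial. Together with the first coproduct, it gives two extreme coefficients of $\Phi(G)$ (Lemma \ref{lemextreme}). On a single edge, its value is $2$ if the cardinality is even, as for the edge of a graph, and $0$ if the cardinality is odd.\\

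The second section gives an elementary construction, in which parity also appears. We list the vertices of an edge as $v_0,\ldots,v_d$, and we record the signs of the differences $f(v_i)-f(v_{i-1})$. A vanishing difference receives the opposite of the preceding sign. This rule is closed up cyclically, with a twist depending on the parity, in such a way that it is contradictory for the constant colourings and only for them (Lemma \ref{lemsigns}). In the language of cubes, such a rule is a pseudo unique sink orientation, and cyclic examples of these were given by Bosshard and G\"artner \cite{BosshardGartner}. Combined with Stanley's theory of $(P,\omega)$-partitions, it gives the following results.
\begin{enumerate}
\item For any hyperforest $G$ with $n$ vertices, $\Phi(G)$ is an explicit sum of $n!$ fundamental quasisymmetric functions (Corollary \ref{cortaylor}). This proves Taylor's conjecture. The partition of the Coxeter complex exists in any rank (Corollary \ref{corcoxeter}).
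\item Call an edge tame if its cardinality is even and if cycles can enter it through at most two of its vertices. If each cycle of $G$ has at most one edge which is not tame, then $\Phi(G)$ is $F$-positive (Theorem \ref{theomain}). This contains both the case of graphs and the case of hyperforests.
\end{enumerate}

The third section deals with the converse. A loose cycle is $F$-positive if, and only if, it has at most one odd edge (Proposition \ref{proploose}). This leads to two characterizations of hereditary positivity, one for sub-hypergraphs and one for their traces (Theorems \ref{theosub} and \ref{theotrace}). We do not claim a description of all the $F$-positive hypergraphs.

In the last section, characters act on $\Phi$ through the second coproduct, so that a monochromatic edge of cardinality $k$ receives a weight $y_k$ instead of $0$. We prove in Theorem \ref{theoweights} that the resulting invariant is $F$-positive on all hyperforests if, and only if,
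\[0\leq y_k\leq 2\ \mbox{ for $k$ even},\qquad 0\leq y_k\leq k\ \mbox{ for $k$ odd}.\]

\begin{notation}
\begin{enumerate}
\item Coefficients are real numbers. We write $[n]=\{1,\ldots,n\}$.
\item A colouring of a finite set $I$ is a map $f:I\longrightarrow\{1,2,\ldots\}$, and $x^f=\prod_{v\in I}x_{f(v)}$. An ordering of $I$ is a list $\sigma=(\sigma_1,\ldots,\sigma_n)$ containing each element of $I$ once.
\item For $n\geq 1$ and $D\subseteq[n-1]$, the fundamental quasisymmetric function is
\[F_{n,D}=\sum_{\substack{i_1\leq\ldots\leq i_n,\\ i_j<i_{j+1}\ \mathrm{if}\ j\in D}}x_{i_1}\ldots x_{i_n}.\]
With the constant $1$, these form a basis of the quasisymmetric functions. A series is $F$-positive if it is a linear combination of elements of this basis with nonnegative coefficients. The index $n$ is omitted in examples.
\item We put $p_k=\sum_i x_i^k$. We refer to \cite[Chapter 7]{EC2} for the classical facts on symmetric and quasisymmetric functions.
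\end{enumerate}
\end{notation}

\section{The chromatic morphism}

\subsection{Definitions}

\begin{defi}
\begin{enumerate}
\item A hypergraph $G$ consists of a finite set $V(G)$ and of a set $E(G)$ of subsets of $V(G)$ of cardinality $\geq 2$, called edges. An edge is even or odd according to its cardinality. It is large if its cardinality is $\geq 3$.
\item A cycle of length $k\geq 2$ is a sequence $(u_1,e_1,\ldots,u_k,e_k)$ of distinct vertices and distinct edges such that $u_i,u_{i+1}\in e_i$ for any $i$, the indices being taken modulo $k$.
\item A hyperforest is a hypergraph with no cycle. A hypertree is a connected hyperforest.
\item A sub-hypergraph of $G$ is a hypergraph $H$ with $V(H)\subseteq V(G)$ and $E(H)\subseteq E(G)$.
\end{enumerate}
\end{defi}

The incidence graph of $G$ is the bipartite graph on $V(G)\sqcup E(G)$ in which $v$ is joined to $e$ when $v\in e$. Its cycles correspond to the cycles of $G$. We denote by $T_k$ the hypergraph with $k$ vertices and a single edge, of cardinality $k$.

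\begin{notation}
We use the following operations from \cite{Foissy}, leaving out the edges of cardinality $\leq 1$. Let $I\subseteq V(G)$.
\begin{enumerate}
\item $G_{\mid_\subset I}$ has vertex set $I$, and its edges are the edges of $G$ contained in $I$.
\item The trace $G_{\mid_\cap I}$ has vertex set $I$, and its edges are the sets $e\cap I$ of cardinality $\geq 2$, with $e\in E(G)$.
\item $\mathcal{E}[G]$ is the set of equivalences $\sim$ on $V(G)$ such that $G_{\mid_\subset C}$ is connected for each class $C$. For such an equivalence, $G\mid\sim$ is obtained by keeping only the edges contained in a class, and $G/\sim$ is obtained by shrinking each class to a vertex.
\end{enumerate}
\end{notation}

By \cite[Section 1]{Foissy}, the disjoint union and the two coproducts
\[\Delta(G)=\sum_{I\subseteq V(G)}G_{\mid_\subset I}\otimes G_{\mid_\subset V(G)\setminus I},\qquad
\delta(G)=\sum_{\sim\in\mathcal{E}[G]}(G/\sim)\otimes(G\mid\sim)\]
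define a double bialgebra. We put
\[\Phi(G)=\sum_{f\ \mathrm{proper}}x^f.\]
This is an instance of the morphisms to quasishuffle algebras of \cite[Section 2.6]{Foissy}. The coproduct of quasisymmetric functions splits the variables into two consecutive alphabets. Splitting the colours accordingly gives
\begin{equation}\label{eqdelta}
\Delta\circ\Phi=(\Phi\otimes\Phi)\circ\Delta.
\end{equation}

\subsection{The value at $-1$}

For a quasisymmetric function $\Psi$, let $\pi(\Psi)\in\mathbb{R}[X]$ be the polynomial whose value at any integer $N\geq 1$ is obtained by putting $x_i=1$ for $i\leq N$ and $x_i=0$ for $i>N$. In particular,
\begin{equation}\label{eqpi}
\pi(F_{n,D})=\binom{X+n-1-|D|}{n}.
\end{equation}
The chromatic polynomial of $G$ is $P(G)=\pi(\Phi(G))$. By inclusion-exclusion, or by \cite[Section 2.5]{Foissy},
\begin{equation}\label{eqwhitney}
P(G)=\sum_{A\subseteq E(G)}(-1)^{|A|}X^{\cc(A)},
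\end{equation}
where $\cc(A)$ is the number of connected components of $(V(G),A)$. We consider the character
\[\alpha(G)=(-1)^{|V(G)|}P(G)(-1).\]
Up to the sign, it is the inverse of the counit of $\delta$ for the convolution associated to $\Delta$, and it gives the antipode \cite[Section 2.4]{Foissy}.

\begin{lemma}\label{lemextreme}
Let $\Psi=\sum_D a_DF_{n,D}$, with $n\geq 1$.
\begin{enumerate}
\item $a_{[n-1]}=(-1)^n\pi(\Psi)(-1)$.
\item If $\Psi=\Phi(G)$ and $n\geq 2$, then
\[a_{[n-1]}=\alpha(G),\qquad a_{[n-2]}=-\alpha(G)+\sum_{v\in V(G)}\alpha\left(G_{\mid_\subset V(G)\setminus\{v\}}\right).\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. At $X=-1$, the polynomial (\ref{eqpi}) vanishes if $|D|\leq n-2$, and is equal to $(-1)^n$ if $|D|=n-1$.\\

2. The first formula comes from the first item. The component of bidegree $(n-1,1)$ of $\Delta(F_{n,D})$ is $F_{n-1,D\cap[n-2]}\otimes F_{1,\emptyset}$. Hence, the coefficient of $F_{n-1,[n-2]}\otimes F_{1,\emptyset}$ in $\Delta(\Psi)$ is $a_{[n-2]}+a_{[n-1]}$. By (\ref{eqdelta}) and the first item, it is also $\sum_v\alpha(G_{\mid_\subset V(G)\setminus\{v\}})$.
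\end{proof}

\begin{example}\label{exforest}
Let $G$ be a hyperforest with $n$ vertices. When its edges are added one at a time, each edge $e$ merges $|e|$ different components. So $\cc(A)=n-\sum_{e\in A}(|e|-1)$ for any $A\subseteq E(G)$, and
\[P(G)=X^n\prod_{e\in E(G)}\left(1-X^{1-|e|}\right),\qquad \alpha(G)=\prod_{e\in E(G)}\left(1+(-1)^{|e|}\right).\]
In particular, $\alpha$ vanishes on any hyperforest with an odd edge.
\end{example}

\section{Tilings of the proper colourings}

\subsection{Cells and systems of inequalities}

\begin{defi}
Let $I$ be a set of cardinality $n$. For an ordering $\sigma$ of $I$ and $D\subseteq[n-1]$, the cell $C(\sigma,D)$ is the set of colourings $f$ of $I$ such that
\[f(\sigma_1)\leq\ldots\leq f(\sigma_n),\qquad f(\sigma_i)<f(\sigma_{i+1})\mbox{ if }i\in D.\]
A set of colourings is tileable if it is a disjoint union of cells. A hypergraph is tileable if the set of its proper colourings is.
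\end{defi}

The generating series of $C(\sigma,D)$ is $F_{n,D}$, so $\Phi(G)$ is $F$-positive for any tileable $G$. As injective colourings are proper, each ordering of $V(G)$ then occurs in exactly one cell of the tiling.

\begin{defi}
A system on $I$ is a finite family of inequalities, each of them written in one of the two forms
\[f(u)\leq f(v),\qquad f(u)>f(v),\]
with $u\neq v$ in $I$. Its digraph has an arc $u\rightarrow v$ for each inequality of either form. A labelling of the system is a bijection $\omega:I\longrightarrow[n]$ such that $\omega(u)<\omega(v)$ for each arc $u\rightarrow v$.
\end{defi}

A labelling exists if, and only if, the digraph has no directed cycle. The next lemma is Stanley's fundamental lemma on $(P,\omega)$-partitions \cite{Stanley72}; for its formulation with directed cycles, see \cite[Section 2]{McNamara}.

\begin{lemma}\label{lemstanley}
Let $\omega$ be a labelling of a system. For any ordering $\sigma$, we put
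\[\Des_\omega(\sigma)=\{i\in[n-1]\mid\omega(\sigma_i)>\omega(\sigma_{i+1})\}.\]
The set of solutions of the system is the disjoint union of the cells $C(\sigma,\Des_\omega(\sigma))$, over the orderings $\sigma$ such that the colouring $\sigma_i\mapsto i$ is a solution.
\end{lemma}

\begin{proof}
For any colouring $f$, let $\sigma(f)$ be the ordering which sorts the pairs $(f(v),\omega(v))$ lexicographically. Then $\sigma(f)=\sigma$ if, and only if, $f\in C(\sigma,\Des_\omega(\sigma))$, so these cells partition the set of all colourings. If $u\rightarrow v$ is an arc, then $\omega(u)<\omega(v)$, so $f(u)\leq f(v)$ if, and only if, $u$ precedes $v$ in $\sigma(f)$. Therefore, whether $f$ is a solution depends only on $\sigma(f)$.
\end{proof}

\subsection{The case of one edge}

\begin{defi}\label{defisigns}
Let $e$ be an edge, with its vertices listed as $v_0,\ldots,v_d$. A sign vector of $e$ is an element $\eps=(\eps_1,\ldots,\eps_d)$ of $\{-1,1\}^d$. We complete it by
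\[\eps_0=(-1)^{|e|}\eps_d.\]
We denote by $B_e(\eps)$ the system formed by the following inequalities, for $i\in[d]$:
\[\begin{cases}
\eps_i\,(f(v_i)-f(v_{i-1}))>0&\mbox{if }\eps_i=\eps_{i-1},\\
\eps_i\,(f(v_i)-f(v_{i-1}))\geq 0&\mbox{if }\eps_i=-\eps_{i-1}.
\end{cases}\]
The vertices $v_0$ and $v_d$ are called the ends of $e$.
\end{defi}

\begin{lemma}\label{lemsigns}
\begin{enumerate}
\item A constant colouring of $e$ satisfies none of the systems $B_e(\eps)$. A nonconstant colouring satisfies exactly one of them.
\item The digraph of $B_e(\eps)$ is an orientation of the path $v_0,\ldots,v_d$. Its $i$-th arc is $v_{i-1}\rightarrow v_i$ if $\eps_{i-1}=-1$, and $v_i\rightarrow v_{i-1}$ if $\eps_{i-1}=1$.
\item Assume that $e$ is even and that this digraph is a directed path, from the end $u$ to the end $v$. Then $f(u)>f(v)$ for any solution $f$ of $B_e(\eps)$.
\end{enumerate}
\end{lemma}

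\begin{proof}
1. Let $s_i\in\{-1,0,1\}$ be the sign of $f(v_i)-f(v_{i-1})$. Then $f$ satisfies $B_e(\eps)$ if, and only if, for any $i\in[d]$,
\begin{equation}\label{eqrule}
\eps_i=\begin{cases}s_i&\mbox{if }s_i\neq 0,\\ -\eps_{i-1}&\mbox{if }s_i=0.\end{cases}
\end{equation}
If $f$ is constant, this gives $\eps_d=(-1)^d\eps_0=(-1)^{2d+1}\eps_d$, which is impossible. Otherwise, choose $j$ with $s_j\neq 0$. Equation $j$ determines $\eps_j$. The other equations, each used once, then determine $\eps_{j+1},\ldots,\eps_d$, hence $\eps_0$, and finally $\eps_1,\ldots,\eps_{j-1}$. So (\ref{eqrule}) has exactly one solution.\\

2. If $\eps_{i-1}=-1$, the $i$-th inequality is $f(v_{i-1})\leq f(v_i)$ when $\eps_i=1$, and $f(v_{i-1})>f(v_i)$ when $\eps_i=-1$. Both give the arc $v_{i-1}\rightarrow v_i$. The other case is symmetric.\\

3. By the second item, $\eps_0=\ldots=\eps_{d-1}$. As $e$ is even, $\eps_d=\eps_0$. All the inequalities are therefore strict, and $f$ decreases strictly along each arc.
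\end{proof}

\begin{example}
We write $f_i=f(v_i)$. For $|e|=2$, the two systems are $f_0<f_1$ and $f_0>f_1$. For $|e|=3$, the four systems are
\[f_0\leq f_1<f_2,\qquad f_0<f_1\geq f_2,\qquad f_0>f_1\leq f_2,\qquad f_0\geq f_1>f_2.\]
For $|e|=4$, the first cardinality which is not prime, we obtain
\begin{align*}
&f_0<f_1<f_2<f_3,&&f_0\leq f_1<f_2\geq f_3,\\
&f_0<f_1\geq f_2\leq f_3,&&f_0\leq f_1\geq f_2>f_3,
\end{align*}
and the four systems with all the inequalities reversed. By Lemma \ref{lemstanley},
\begin{align*}
\Phi(T_3)&=3F_1+3F_2,\\
\Phi(T_4)&=4F_1+6F_2+4F_3+2F_{12}+4F_{13}+2F_{23}+2F_{123}.
\end{align*}
\end{example}

\begin{cor}\label{corcoxeter}
For any $n\geq 2$, the set of nonempty faces of the Coxeter complex of the symmetric group $\mathfrak{S}_n$ is a disjoint union of intervals whose maximal elements are facets.
\end{cor}

\begin{proof}
The faces are the ordered set partitions of $[n]$, and the empty face is the partition with one block. A colouring defines a face by its nonempty fibres, and a cell $C(\sigma,D)$ corresponds to an interval with maximal element the facet $\sigma$. By Lemmas \ref{lemsigns} and \ref{lemstanley}, the set of nonconstant colourings is tileable.
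\end{proof}

\subsection{The positivity theorem}

\begin{defi}
Let $e$ be an edge of $G$. A vertex $v$ is a gate of $e$ if there exists a cycle $(u_1,e_1,\ldots,u_k,e_k)$ of $G$ and an index $i$ such that $e=e_i$ and $v\in\{u_i,u_{i+1}\}$. The edge $e$ is tame if it is even and has at most two gates.
\end{defi}

In particular, any edge of cardinality $2$ is tame. We always list the vertices of a tame edge in such a way that its gates are among its ends.

\begin{theo}\label{theomain}
Let $G$ be a hypergraph such that each cycle of $G$ contains at most one edge which is not tame. Then $G$ is tileable. Consequently, $\Phi(G)$ is $F$-positive.
\end{theo}

We first isolate the part of the proof which deals with cycles, as it will be used again in the last section.

\begin{notation}\label{notfree}
Let $T$ be a set of tame edges of $G$, and let a sign vector $\eps^e$ be given for each $e\in T$. We denote by $O$ the digraph on $V(G)$ with an arc $u\rightarrow v$ for each $e\in T$ such that the digraph of $B_e(\eps^e)$ is a directed path from $u$ to $v$. An edge of $E(G)\setminus T$ is free if no directed path of $O$ joins two distinct vertices of this edge.
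\end{notation}

\begin{lemma}\label{lemglue}
With these notations, assume that each cycle of $G$ has at most one edge outside $T$, and that the systems $B_e(\eps^e)$, $e\in T$, have a common solution.
\begin{enumerate}
\item Any common solution is nonconstant on each edge of $E(G)\setminus T$ which is not free.
\item For each free edge, choose any orientation of any path on its set of vertices. Let $\Gamma$ be the union of these oriented paths and of the digraphs of the systems $B_e(\eps^e)$, $e\in T$. Then $\Gamma$ has no directed cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By Lemma \ref{lemsigns}, third item, a common solution decreases strictly along the arcs of $O$. This gives the result, and shows also that $O$ has no directed cycle.\\

2. We mark each arc of $\Gamma$ with the edge it comes from. Suppose that $\Gamma$ has a directed cycle, which we take without repeated vertex. Its arcs do not all have the same mark, since each edge contributes only a path. We cut it into maximal runs of consecutive arcs with the same mark. This gives distinct vertices $u_1,\ldots,u_k$, with $k\geq 2$, and edges $e_1,\ldots,e_k$, such that the $i$-th run goes from $u_i$ to $u_{i+1}$ and is marked by $e_i$. Moreover, $e_i\neq e_{i+1}$ for any $i$ modulo $k$.

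The $2k$ incidences $(u_i,e_i)$ and $(u_{i+1},e_i)$ are distinct, so they form a closed trail of the incidence graph. Each of them therefore lies on a cycle of this graph: $u_i$ and $u_{i+1}$ are gates of $e_i$. If $e_i\in T$, they are its two ends. In that case, the $i$-th run is the whole path of $e_i$, the edge $e_i$ occurs only once in the list, and $u_i\rightarrow u_{i+1}$ is an arc of $O$. If $e_i\notin T$, then $e_i$ is free.

Assume first that $e_1,\ldots,e_k$ are distinct. They form a cycle of $G$, so at most one of them is outside $T$. If there is none, then $O$ has a directed cycle. If there is one, say $e_i$, then $O$ has a directed path from $u_{i+1}$ to $u_i$, and $e_i$ is not free. Both are contradictions.

Otherwise, choose $i<j$ with $e_i=e_j$ and $j-i$ minimal. Then $j\geq i+2$, $e_j\notin T$, and $(u_{i+1},e_{i+1},\ldots,u_j,e_j)$ is a cycle of $G$. So $e_{i+1},\ldots,e_{j-1}$ belong to $T$, and $O$ has a directed path from $u_{i+1}$ to $u_j$. These are two distinct vertices of the free edge $e_j$, which is again a contradiction.
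\end{proof}

\begin{proof}[Proof of Theorem \ref{theomain}]
Let $T$ be the set of all tame edges. By Lemma \ref{lemsigns}, the proper colourings are partitioned according to the sign vectors $(\eps^e)_{e\in T}$ of the systems they satisfy. Let us fix a nonempty part. By Lemma \ref{lemglue}, first item, it consists of the common solutions of the systems $B_e(\eps^e)$, $e\in T$, which are nonconstant on each free edge.

We partition it again, according to the sign vectors of the free edges. Each new part is the set of all the solutions of a system, namely the union of the systems $B_e(\eps^e)$ for $e$ tame or free. By Lemma \ref{lemglue}, second item, this system has a labelling. By Lemma \ref{lemstanley}, its set of solutions is tileable.
\end{proof}

\begin{example}
Take any graph, and add to each edge an even number of new vertices, belonging to this edge only. All the edges of the resulting hypergraph are tame, so it is tileable. The theorem also applies to any hypergraph with at most one large edge on each cycle, for example to a graph with one arbitrary edge added.
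\end{example}

\subsection{Taylor's conjecture}

\begin{notation}
Let $G$ be a hyperforest with $n\geq 1$ vertices, each edge $e$ being listed as $v^e_0,\ldots,v^e_{|e|-1}$. The union of the corresponding paths is a forest. So, for each family of sign vectors $\eps=(\eps^e)_{e\in E(G)}$, we can fix a bijection $\omega(\eps):V(G)\longrightarrow[n]$ such that, for any $e$ and any $1\leq i<|e|$,
\[\omega(\eps)(v^e_{i-1})<\omega(\eps)(v^e_i)\Longleftrightarrow\eps^e_{i-1}=-1.\]
For an ordering $\sigma$ of $V(G)$, we put $\eps(\sigma)^e_i=1$ if $v^e_{i-1}$ precedes $v^e_i$ in $\sigma$, and $\eps(\sigma)^e_i=-1$ otherwise. Finally,
\[D_G(\sigma)=\Des_{\omega(\eps(\sigma))}(\sigma).\]
\end{notation}

\begin{cor}\label{cortaylor}
For any hyperforest $G$ with $n\geq 1$ vertices,
\[\Phi(G)=\sum_{\sigma\ \mathrm{ordering\ of}\ V(G)}F_{n,D_G(\sigma)}.\]
In particular, the chromatic symmetric function of any hypertree is $F$-positive.
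\end{cor}

\begin{proof}
By Lemma \ref{lemsigns}, the proper colourings are partitioned into the sets of solutions of the systems $\bigcup_eB_e(\eps^e)$, and $\omega(\eps)$ is a labelling of this system. The colouring $\sigma_i\mapsto i$ satisfies it if, and only if, $\eps=\eps(\sigma)$. We conclude with Lemma \ref{lemstanley}.
\end{proof}

\begin{remark}
Let $G$ be as in Theorem \ref{theomain}, with $n\geq 1$ vertices, and let $(C(\sigma,D(\sigma)))_\sigma$ be a tiling of its proper colourings. By (\ref{eqpi}),
\[\sum_{N\geq 1}P(G)(N)\,t^N=\frac{1}{(1-t)^{n+1}}\sum_\sigma t^{|D(\sigma)|+1}.\]
Moreover, $\alpha(G)$ is the number of orderings $\sigma$ with $D(\sigma)=[n-1]$. For these hypergraphs, this replaces the signed enumeration of acyclic orientations of \cite[Section 2.3]{Foissy} by an enumeration without cancellation.
\end{remark}

\section{Converse statements}

\subsection{Loose cycles}

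\begin{defi}
A hypergraph $G$ is a loose cycle if it has a cycle $(u_1,e_1,\ldots,u_k,e_k)$ containing all its edges, such that each $u_i$ belongs only to $e_{i-1}$ and $e_i$, and any other vertex belongs to exactly one edge.
\end{defi}

\begin{prop}\label{proploose}
Let $G$ be a loose cycle with $m$ odd edges. If $m\geq 1$, then $\alpha(G)=2(-1)^{m+1}$. Moreover, $\Phi(G)$ is $F$-positive if, and only if, $m\leq 1$.
\end{prop}

\begin{proof}
Let $k$ be the number of edges. The number of vertices is $n=\sum_e(|e|-1)$. Any proper subset of $E(G)$ defines a hyperforest, whereas $\cc(E(G))=1$. By (\ref{eqwhitney}) and Example \ref{exforest}, we recover the classical formula
\[P(G)=\prod_{e\in E(G)}\left(X^{|e|-1}-1\right)+(-1)^k(X-1).\]
If $m\geq 1$, the product vanishes at $-1$. As $n+k=\sum_e|e|$ has the parity of $m$, we obtain the value of $\alpha(G)$.

Each edge has exactly two gates, so Theorem \ref{theomain} applies if $m\leq 1$. If $m\geq 2$ is even, the coefficient of $F_{n,[n-1]}$ is $\alpha(G)=-2$, by Lemma \ref{lemextreme}. Finally, let $m\geq 3$ be odd. Any vertex $v$ belongs to one or two edges, so $G_{\mid_\subset V(G)\setminus\{v\}}$ is a hyperforest with an odd edge, on which $\alpha$ vanishes. By Lemma \ref{lemextreme}, the coefficient of $F_{n,[n-2]}$ is $-\alpha(G)=-2$.
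\end{proof}

\subsection{Hereditary positivity}

\begin{theo}\label{theosub}
Let $G$ be a hypergraph in which each edge has at most two gates. The following conditions are equivalent:
\begin{enumerate}
\item Each cycle of $G$ contains at most one odd edge.
\item Any sub-hypergraph of $G$ is tileable.
\item For any sub-hypergraph $H$ of $G$, $\Phi(H)$ is $F$-positive.
\end{enumerate}
\end{theo}

\begin{proof}
$1\Longrightarrow 2$. In any sub-hypergraph of $G$, the even edges are tame, so Theorem \ref{theomain} applies. The implication $2\Longrightarrow 3$ is immediate.\\

$3\Longrightarrow 1$. Let $(u_1,e_1,\ldots,u_k,e_k)$ be a cycle. Suppose that a vertex $w\in e_i\setminus\{u_i,u_{i+1}\}$ belongs to $e_j$, with $j\neq i$. In the incidence graph, $w$ is then joined to $u_i$ by a path avoiding $e_i$. So $w$ is a third gate of $e_i$, which is excluded. Therefore, the edges $e_1,\ldots,e_k$ form a loose cycle on their union. By Proposition \ref{proploose}, at most one of them is odd.
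\end{proof}

An edge containing another one can be deleted without changing the proper colourings. It is therefore natural to exclude such edges in the next statement, in which there is no hypothesis on the gates.

\begin{theo}\label{theotrace}
Let $G$ be a hypergraph in which no edge contains another one, and let $\mathcal{T}(G)$ be the set of traces of sub-hypergraphs of $G$. The following conditions are equivalent:
\begin{enumerate}
\item Each cycle of $G$ contains at most one large edge.
\item Any $H\in\mathcal{T}(G)$ is tileable.
\item For any $H\in\mathcal{T}(G)$, $\Phi(H)$ is $F$-positive.
\item For any $H\in\mathcal{T}(G)$, $\alpha(H)\geq 0$.
\end{enumerate}
\end{theo}

\begin{proof}
$1\Longrightarrow 2$. For each edge of $H$, choose an edge of $G$ of which it is the trace. This sends cycles to cycles and large edges to large edges. So $H$ satisfies the first condition, and Theorem \ref{theomain} applies. The implication $2\Longrightarrow 3$ is immediate, and $3\Longrightarrow 4$ follows from Lemma \ref{lemextreme}.\\

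$4\Longrightarrow 1$. Suppose that there is a cycle $(u_1,e_1,\ldots,u_k,e_k)$ with at least two large edges, and choose it with $k$ minimal. It is enough to find in $\mathcal{T}(G)$ a loose cycle with exactly two odd edges, as $\alpha$ takes the value $-2$ on it.

If $k=2$, choose $w_1\in e_1\setminus e_2$ and $w_2\in e_2\setminus e_1$. We keep only the edges $e_1$ and $e_2$, and take the trace on $\{u_1,u_2,w_1,w_2\}$.

Let now $k\geq 3$. We claim that a vertex $w\in e_i\setminus\{u_i,u_{i+1}\}$ belongs to no other edge of the cycle. Note that $e_i$ is large. If $w=u_j$ for some $j$, then
\[(u_{i+1},e_{i+1},\ldots,e_{j-1},u_j,e_i),\qquad(u_j,e_j,\ldots,e_{i-1},u_i,e_i)\]
are two cycles of length $<k$. Both contain $e_i$, and one of them contains a second large edge, which contradicts the choice of $k$. If $w$ is none of $u_1,\ldots,u_k$ and belongs to $e_j$, with $j\neq i$, then $e_j$ is large. The two cycles
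\[(w,e_i,u_{i+1},\ldots,u_j,e_j),\qquad(w,e_j,u_{j+1},\ldots,u_i,e_i)\]
contain $e_i$ and $e_j$, and the sum of their lengths is $k+2<2k$. This is again a contradiction, and the claim is proved.

We choose two large edges of the cycle, and in each of them a vertex different from $u_1,\ldots,u_k$; call these vertices $w_1$ and $w_2$. We keep only the edges $e_1,\ldots,e_k$, and take the trace on $\{u_1,\ldots,u_k,w_1,w_2\}$. By the claim, this is a loose cycle with two edges of cardinality $3$, the others being of cardinality $2$.
\end{proof}

\section{Action of characters}

\subsection{Weights on monochromatic edges}

Let $y=(y_k)_{k\geq 2}$ be a sequence of real numbers. It defines a character $\lambda_y(G)=\prod_{e\in E(G)}y_{|e|}$. As in \cite[Section 2.2]{Foissy}, we let it act through $\delta$, and we put
\[\Phi_y(G)=\sum_{\sim\in\mathcal{E}[G]}\lambda_y(G\mid\sim)\,\Phi(G/\sim).\]
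Here, the vertices of $G/\sim$ are decorated by the cardinalities of the classes: a class $C$ with colour $i$ contributes $x_i^{|C|}$. Any colouring $f$ of $G$ comes from a proper colouring of $G/\sim$ for exactly one $\sim\in\mathcal{E}[G]$, whose classes are the components of the hypergraph of monochromatic edges. Hence,
\begin{equation}\label{eqweights}
\Phi_y(G)=\sum_f x^f\prod_{e\in E(G)}w_e(f_{\mid e}),\qquad
w_e(g)=\begin{cases}y_{|e|}&\mbox{if $g$ is constant},\\ 1&\mbox{otherwise}.\end{cases}
\end{equation}
For $y=0$, this is $\Phi(G)$. When all the $y_k$ are equal, this is Stanley's symmetric function generalization of the Tutte polynomial \cite{Stanley98}.

As the weights are real numbers, we replace tilings by linear combinations of cells. These are provided by an averaging.

\begin{lemma}\label{lemaverage}
Let $e$ be a set of cardinality $k$, and let $w$ be a function on its colourings, invariant under the permutations of $e$. If $\sum_fw(f)x^f=\sum_Da_DF_{k,D}$, then
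\[w=\frac{1}{k!}\sum_\sigma\sum_Da_D\,\mathbf{1}_{C(\sigma,D)},\]
where $\sigma$ runs over the orderings of $e$.
\end{lemma}

\begin{proof}
Both sides are invariant under the permutations of $e$, and have the same generating series. The colourings with a given monomial $x^f$ form a single orbit, so an invariant function is determined by its generating series.
\end{proof}

\begin{lemma}\label{lemedge}
For $k$ even, $\Phi_y(T_k)$ is $F$-positive if, and only if, $0\leq y_k\leq 2$. For $k$ odd, it is $F$-positive if, and only if, $0\leq y_k\leq k$.
\end{lemma}

\begin{proof}
Let $\beta(D)\geq 1$ be the number of permutations of $[k]$ with descent set $D$. Then
\[\Phi_y(T_k)=p_1^k+(y_k-1)p_k=\sum_{D\subseteq[k-1]}\left(\beta(D)+(-1)^{|D|}(y_k-1)\right)F_{k,D}.\]
As $\beta(\emptyset)=1$, the coefficients with $|D|$ even are all nonnegative if, and only if, $y_k\geq 0$. The other ones are all nonnegative if, and only if, $y_k\leq 1+b$, where $b$ is the minimum of $\beta(D)$ for $|D|$ odd.

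If $k$ is even, $b=\beta([k-1])=1$. Let $k$ be odd. The Schur function of the hook $(k-d,1^d)$ is $\sum_{|D|=d}F_{k,D}$, and its multiplicity in $p_1^k$ is $\binom{k-1}{d}$. As $p_1^k$ is a sum of Schur functions, which are $F$-positive, $\beta(D)\geq\binom{k-1}{|D|}$. If $|D|$ is odd, then $1\leq|D|\leq k-2$, so $\beta(D)\geq k-1$. As $\beta(\{1\})=k-1$, we obtain $b=k-1$.
\end{proof}

\subsection{The region of positivity}

\begin{theo}\label{theoweights}
\begin{enumerate}
\item $\Phi_y(G)$ is $F$-positive for any hyperforest $G$ if, and only if,
\begin{equation}\label{eqregion}
0\leq y_k\leq 2\ \mbox{ for any even $k$},\qquad 0\leq y_k\leq k\ \mbox{ for any odd $k$}.
\end{equation}
\item $\Phi_y(G)$ is $F$-positive for any hypergraph $G$ with at most one large edge on each cycle if, and only if, (\ref{eqregion}) holds and $y_2\leq 1$.
\end{enumerate}
\end{theo}

\begin{proof}
In both items, (\ref{eqregion}) is necessary by Lemma \ref{lemedge}. We now assume that it holds. By Lemmas \ref{lemaverage} and \ref{lemedge}, each function $w_e$ of (\ref{eqweights}) is a nonnegative combination of indicator functions of cells. Note that a cell on $e$ is defined by a system whose digraph is an oriented path.\\

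1. Expanding the product in (\ref{eqweights}), we write $\Phi_y(G)$ as a nonnegative combination of generating series of the solutions of systems. By Lemma \ref{lemglue} with $T=\emptyset$, each of these systems has a labelling. We conclude with Lemma \ref{lemstanley}.\\

2. $\Longleftarrow$. If $e=\{u,v\}$, then $w_e=y_2+(1-y_2)\mathbf{1}_{f(u)\neq f(v)}$, with both coefficients nonnegative. Expanding these factors amounts to deleting some edges of cardinality $2$ and requiring the other ones to be properly coloured. So we can assume that $y_2=0$.

Let $T$ be the set of edges of cardinality $2$. We sort the colourings which are nonconstant on these edges according to their sign vectors, and we fix a nonempty part. On this part, $w_e=1$ for $e\in T$ and, by the first item of Lemma \ref{lemglue}, for any large edge $e$ which is not free. We expand the functions $w_e$ of the free edges into cells. By the second item of the same lemma, all the resulting systems have a labelling, and Lemma \ref{lemstanley} gives the $F$-positivity.

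$\Longrightarrow$. Suppose that $t=y_2-1>0$. Let $G_m$ be the graph formed by two vertices joined by $m$ internally disjoint paths of length $3$. With $N$ colours, the weights on an edge form the matrix $J+tI$, where $J$ is the $N\times N$ matrix with all entries $1$ and $I$ is the identity matrix. As
\[(J+tI)^3=a(N)J+t^3I,\qquad a(X)=X^2+3tX+3t^2,\]
we obtain
\[\pi(\Phi_y(G_m))=X\left(a(X)+t^3\right)^m+X(X-1)\,a(X)^m.\]
The number $n=2m+2$ of vertices is even. By Lemma \ref{lemextreme}, the coefficient of $F_{n,[n-1]}$ in $\Phi_y(G_m)$ is
\[2\,a(-1)^m-\left(a(-1)+t^3\right)^m.\]
As $a(-1)=1-3t+3t^2>0$, this is negative for $m$ large enough.
\end{proof}

\end{document}
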